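\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\newtheorem{theor}{{\sc Theorem}}[section]
\newtheorem{sledst}[theor]{{\sc Corollary}}
\newtheorem{lemma}[theor]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{defin}[theor]{{\sc Definition}}
\newcommand{\vol}{\mathop{\rm Vol}\nolimits}
\newcommand{\conv}{\mathop{\rm conv}\nolimits}
\newcommand{\MV}{\mathop{\rm MV}\nolimits}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\CC{({\mathbb C}\setminus 0)}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\begin{center}
{\Large \textbf{Differential elimination and Newton polytopes.}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.} \label{intro}

If all unknown functions but one are eliminated from a system of
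algebraic differential equations, the remaining function satisfies
a single equation of higher order. We describe this equation for
the systems
$$x_i'=x_i\sum_{a\in A}v_{a,i}\,x^a,\qquad i=1,\ldots,n,\eqno(*)$$
where $A\subset\Z^n$ is an arbitrary finite set with an
$n$-dimensional convex hull $\Delta$, and the vectors
$v_a=(v_{a,1},\ldots,v_{a,n})\in\C^n$ are generic. They are known
as generalized Lotka--Volterra systems. Every polynomial vector
field is a specialization of one of them.

For algebraic equations with generic coefficients, the Newton
polytope of the eliminant is a mixed fiber polytope
(Esterov and Khovanskii \cite{ek}; see also \cite{sty}). We show that,
for the system $(*)$, it is a mixed fiber polytope \textit{minus a
segment}, and we compute the segment (Theorem \ref{thmain}). No
condition of general position is imposed on the set $A$.

The answer is stated in this section. In Section \ref{secweak}, we
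introduce a weak form of Newton nondegeneracy, which still
determines the Newton polytope and the leading coefficients of a
resultant. Section \ref{sectrunc} verifies it for Lie derivatives.
Section \ref{secdarb} computes the extraneous factor of their
resultant. Section \ref{secbir} shows that the remaining factor is
irreducible and completes the proof. Section \ref{secother} lists
the cases that we do not settle.

\noindent\textbf{Earlier work.} The differential elimination
problem goes back to Ritt. The following is known about the Newton
polytope of the answer.

\noindent\textsc{1) Dense systems.} Mukhina and Pogudin \cite{mp1}
bounded this polytope for the coordinate $x_1$ of a system
$x'=g(x)$ in terms of $d=\deg g_1$ and $D=\max_{i>1}\deg g_i$.
They proved that the bound is attained by generic dense systems if
$d\leqslant D$ or $n=2$. This is the closest predecessor of our
result. Upper bounds for more general outputs, parameters and
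inputs are given in \cite{mp2} and \cite{jl}.

\noindent\textsc{2) Sparse systems.} Mixed volumes give upper
bounds for degrees in differential algebra, see \cite{bin} and
\cite{lyg}. Mohr and Mukhina \cite{mm} use mixed fiber polytopes as
upper bounds for the Newton polytope of a differential eliminant.

\noindent\textsc{3) The obstacle.} Successive derivatives of one
function are far from being independent generic polynomials, and
the examples in \cite[Section 4]{mp1} show that these upper bounds
can be strict. We know of no earlier exact answer for arbitrary
supports.

\noindent\textbf{The differential eliminant.} Let $y=x^p$, where
$p\in\Z^n\setminus 0$, be the function that we keep; the basic
example is $y=x_1$. Replacing $\Z^n$ by a sublattice, we may and
do assume that $A$ and $p$ generate $\Z^n$. The system $(*)$
defines a derivation $\xi$ and Laurent polynomials $P_j$:
$$\xi x^u=\sum_{a\in A}\la u,v_a\ra x^{u+a},\qquad P_j=\xi^jx^p.$$
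Thus $y^{(j)}=P_j(x)$ along solutions, and the monomials of $P_j$
lie in the polytope $\Delta_j=p+j\Delta$. For generic $v=(v_a)$,
the polynomials $P_0,\ldots,P_{n-1}$ are algebraically independent
(Theorem \ref{thbir}).

\begin{defin} The irreducible polynomial $E(y_0,\ldots,y_n)$ with
$E(P_0,\ldots,P_n)=0$ is called \textit{the differential eliminant}
of $(*)$.
\end{defin}

So $E(y,y',\ldots,y^{(n)})=0$ is the minimal differential equation
of $y$. We compare it with two algebraic objects.

The first one is the polytope $\Pi$ that we would obtain if the
derivatives were independent. Take generic polynomials $Q_j$ with
Newton polytopes $\Delta_j$, and project the cycle
$Q_0(x)-y_0=\ldots=Q_n(x)-y_n=0$ to the torus $\CC^{n+1}$ with
coordinates $y_j$. The equation of the projection, multiplicities
included, is the composite polynomial of \cite{ek}. Its Newton
polytope $\Pi$ is defined up to a shift. By \cite{ek}, it equals
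$(n+1)!$ times the mixed fiber polytope of the pyramids
$$\conv\bigl((\Delta_j\times 0)\cup\{(0,e_j)\}\bigr)\subset\R^n\times\R^{n+1},
\qquad j=0,\ldots,n,$$ where $e_0,\ldots,e_n$ is the standard basis
of $\R^{n+1}$.

The second one is the sparse resultant $\Res$ of the supports
$B_j=(\Delta_j\cap\Z^n)\cup\{0\}$, normalized as in \cite{ds} (see
Section \ref{secweak}).

\noindent\textbf{Exceptional faces.} For a face $F$ of $\Delta$,
let $M_F$ be the lattice of integer vectors parallel to $F$, and
let $O_F$ be the torus with character lattice $M_F$. Fix a point
$a_0\in A\cap F$. We write $\vol$ for lattice volume, normalized
so that a unimodular simplex of the relevant dimension has volume 1.

\begin{defin} A \textit{Darboux point} of $F$ is a point of $O_F$
at which $\sum_{a\in A\cap F}\la u,v_a\ra x^{a-a_0}=0$ for all
$u\in M_F$.
\end{defin}

By the Kouchnirenko--Bernstein theorem \cite{bernst}, there are
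$\vol(F)$ Darboux points for generic $v$.

\begin{defin} An \textit{exceptional face} is a face $F$ of
$\conv(A\cup\{0\})$ such that $0\notin F$ and $p\in M_F$. For such
a face, let $S_F\subset\Z^n/M_F$ be the set of non-zero classes of
the vectors $a-a_0$, $a\in A\cup\{0\}$, and let $C_F$ be the cone
generated by $S_F$. Put
$$\mu_F=\vol\bigl(C_F\setminus(\conv S_F+C_F)\bigr),\qquad
\delta=\sum_{F\ {\rm exceptional}}\mu_F\vol(F).$$
\end{defin}

An exceptional face is a proper face of $\Delta$, and its affine
span misses the origin. The number $\mu_F$ is a subdiagram volume
in the sense of \cite[Chapter 5]{gkz}. For a facet $F$, it is the
lattice distance from $F$ to the rest of $A\cup\{0\}$.

\noindent\textbf{The Newton polytope of the differential
eliminant.}
\begin{theor} \label{thmain} The following holds for generic $v$.
\newline 1) The mapping $(P_0,\ldots,P_n)$ is birational onto the
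hypersurface $E=0$.
\newline 2) Up to a monomial factor,
$$\Res(P_0-y_0,\ldots,P_n-y_n)=E\cdot\prod_F\prod_o\bigl(y_0-x^p(o)\bigr)^{\mu_F},$$
where $F$ runs over the exceptional faces, and $o$ runs over the
Darboux points of $F$.
\newline 3) Up to a shift, the Newton polytope $\Delta_E$ satisfies
$$\Delta_E+[0,\delta e_0]=\Pi.$$
In particular, $\Delta_E=\Pi$ if and only if there are no
exceptional faces.
\end{theor}

Part 3 determines $\Delta_E$ completely, since Minkowski summation
has the cancellation property and $E$ has no monomial factors. The
leading coefficients of $E$, that is, its truncations to the faces
of $\Delta_E$, are given by Part 2 and Theorem \ref{thweak}.2.

\begin{sledst} \label{cordeg} 1) Let $\ell$ be the lattice length of $p$,
and let $\bar\Delta$ be the projection of $\conv(A\cup\{0\})$ along
$p$. For generic $v$,
$$\deg_{y_j}E=\frac{n!}{j}\,\ell\vol(\bar\Delta)\quad\mbox{for }j=1,\ldots,n,$$
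$$\deg_{y_0}E=n!\MV(\conv B_1,\ldots,\conv B_n)-\delta,$$
where $\MV$ is the Euclidean mixed volume.
\newline 2) For arbitrary $v$, the function $y$ satisfies a
non-trivial differential equation whose monomials lie in the
polytope $\Delta_E$ of Theorem \ref{thmain}.
\end{sledst}
\textsc{Proof.} The width of $\Pi$ in the $j$-th coordinate is the
number of solutions of the generic system $Q_i=y_i$, $i\ne j$.
By \cite{bernst}, it is $n!$ times the mixed volume of the
polytopes $\conv B_i$, $i\ne j$. We have $\conv B_0=[0,p]$, and the
projection of $\conv B_i$ along $p$ is $i\bar\Delta$. This gives
Part 1. Part 2 holds because linear dependence of the products
$P_0^{k_0}\cdots P_n^{k_n}$, $k\in\Delta_E\cap\Z^{n+1}$, is a closed
condition on $v$. $\Box$

\noindent\textbf{Examples.} Let $y=x_1$. For the classical
Lotka--Volterra system, $\Delta$ is the standard simplex. There are
no exceptional faces, so $\Delta_E=\Pi$, and $\deg_{y_j}E=n!/j$ for
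$j>0$. For $A=\{0,1\}^n$, there are exceptional faces of every
dimension from 1 to $n-1$, and
$$\delta=\sum_{m=1}^{n-1}\binom{n-1}{m-1}(2^{n-m}-1)\,m!.$$
For $n=2$, this gives the degrees $6-1=5$, 2 and 1 in $y$, $y'$ and
$y''$. One can check them by solving the first equation of $(*)$
for $x_2$.

\section{Weakly nondegenerate parameterizations.} \label{secweak}

\textbf{Sparse resultants.} Let $B_0,\ldots,B_n\subset\Z^n$ be
finite sets whose convex hulls have an $n$-dimensional sum, and let
$X$ be the normal toric variety of this sum. A polynomial $f_j$
supported on $B_j$ is a section of a line bundle on $X$. On the
orbit corresponding to a covector $\gamma$, it restricts to the
truncation $f_j^\gamma$, the sum of the terms at which $\gamma$
attains its maximum on $B_j$. The \textit{sparse resultant}
\cite{ds} is the equation of the direct image of the variety
$\{(x,f)\,|\,x\in X,\ f_0(x)=\ldots=f_n(x)=0\}$ in the space of
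coefficients; it is 1 if the image is not a hypersurface. In
particular, if $\Res(f)=0$, then $f_0^\gamma,\ldots,f_n^\gamma$
have a common zero in $\CC^n$ for some $\gamma$.

We shall use the following theorem (\cite[Theorem 1.1]{djs}, which
extends \cite[Theorem 4.1]{sturmf}). Assign real weights to the
points of the sets $B_j$, and hence to the coefficients. Then the
part of $\Res$ of highest weight equals $\pm\prod_D\Res_D$. Here
$D=D_0+\ldots+D_n$ runs over the $n$-dimensional cells of the mixed
subdivision given by the upper envelopes of the weights, and
$\Res_D$ is the resultant of the supports $B_j\cap D_j$.

\textbf{Weak nondegeneracy.} We return to the sets $B_j$ of Section
\ref{intro}. Let $Q_j$ be polynomials supported in $\Delta_j$, with
$Q_0\ne 0$. Put $R_Q(y)=\Res(Q_0-y_0,\ldots,Q_n-y_n)$. For a face
$F$ of $\Delta$, including $F=\Delta$, let $Q_j^F$ be the sum of
the terms of $Q_j$ with exponents in $p+jF$.

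\begin{defin} The collection $Q$ is \textit{weakly nondegenerate} if,
for every face $F$ and every $J\subset\{0,\ldots,n\}$, the system
$$Q_j^F=0\quad(j\in J),\qquad Q_j^F=y_j\quad(j\notin J)$$
has no solutions in $\CC^n$ for generic $y$.
\end{defin}

A generic collection has this property: the equations with $j\in J$
define a set of dimension at most $n-|J|$, which cannot dominate
the space of the other $n+1-|J|$ coordinates.

For $w\in\R^{n+1}$, give weight 0 to the non-zero points of $B_j$.
Give the origin weight $w_j$ if $0\notin\Delta_j$, and weight
$\max(w_j,0)$ otherwise. Let $H(w)$ be the highest weight of a
monomial of $\Res$. Let $\bar f_j$ be obtained from
$Q_j-y_j\tau^{w_j}$ by dividing every coefficient by $\tau$ raised
to its weight and letting $\tau\to+\infty$.

\begin{theor} \label{thweak} Let $Q$ be weakly nondegenerate.
\newline 1) The Newton polytope of $R_Q$ equals $\Pi$ up to a shift.
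\newline 2) The truncation $R_Q^w$ equals $\pm\prod_D\Res_D(\bar f|_D)$,
where $D$ runs over the $n$-dimensional cells defined by the above
weights.
\end{theor}
\textsc{Proof.} By the product formula,
$$R_Q(y_0\tau^{w_0},\ldots,y_n\tau^{w_n})=\tau^{H(w)}\Bigl(\pm\prod_D\Res_D(\bar
f|_D)+o(1)\Bigr).$$ If a factor vanishes, then the restrictions of
$\bar f_0,\ldots,\bar f_n$ to some face of $D$ have a common zero
in $\CC^n$. This face is a cell of the subdivision, selected by a
covector $\gamma$. Let $F$ be the face of $\Delta$ on which
$\gamma$ is maximal. The restriction of $\bar f_j$ to the cell is
$Q_j^F$, $Q_j^F-y_j$ or $-y_j$, according as $\max_{\Delta_j}\gamma$
is greater than, equal to or less than $w_j$. By weak
nondegeneracy, there is no common zero for generic $y$. This proves
Part 2. It also shows that $H$ is the support function of the
Newton polytope of $R_Q$, which is therefore independent of $Q$.

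It remains to identify this polytope for generic $Q$. For any $Q$,
consider the set
$$Z_Q=\{Q_0-y_0=\ldots=Q_n-y_n=0\}\subset X\times\CC^{n+1}.$$
All its components have dimension at least $n$. If $\dim Z_Q=n$,
then the divisor of $R_Q$ in $\CC^{n+1}$ is the direct image of the
intersection cycle $[Z_Q]$. Indeed, $X$ is complete and
Cohen--Macaulay, and proper direct image commutes with restriction
to the family $y\mapsto(Q_j-y_j)$, see \cite[Theorem 6.2]{fult}.

Consider the part of $Z_Q$ over the orbit of a covector $\gamma\ne
0$, and let $h=\max_\Delta\gamma$ be attained on the face $F$.
\newline a) If $\gamma(p)\ne 0$ or $h<0$, then this part is empty,
because the equation number 0 or 1 truncates to a non-zero monomial.
\newline b) If $\gamma(p)=h=0$, then it lies in the graph of
$(Q_0^F,\ldots,Q_n^F)$ over the orbit, and has dimension less
than $n$.
\newline c) If $\gamma(p)=0$ and $h>0$, then it is given by $Q_0=y_0$
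and $Q_1^F=\ldots=Q_n^F=0$.

For generic $Q$, the system in (c) has no solutions, since $\dim
F<n$. Thus $Z_Q$ is the closure of the graph of $Q$, and $R_Q$ is
the composite polynomial. $\Box$

\section{Truncations of Lie derivatives.} \label{sectrunc}

The polynomials $P_j$ need not be Newton-nondegenerate. They need
not even have the Newton polytopes $\Delta_j$: the coefficient of
$P_j$ at a vertex $p+ja$ is $\prod_{0\leqslant l<j}\la
p+la,v_a\ra$, which may vanish identically. Nevertheless, the
following is true.

\begin{theor} \label{thlie} For generic $v$, the collection
$P_0,\ldots,P_n$ is weakly nondegenerate.
\end{theor}

Fix an $m$-dimensional face $F$. The truncation $P_j^F$ is the
$j$-th derivative of $x^p$ along the system $(*)$ with $v_a=0$ for
$a\notin F$. It is homogeneous of degree $j$ in $v$, and
$$P_j^F(x;(v_a))=x^p\,P_j^F(1;(x^av_a)).$$
Let $T_F$ be the kernel of the projection $\CC^n\to O_F$. We shall
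work at the point $x=1$, using the following remark.

\begin{lemma} \label{lone} Let $Z$ be a constructible set of collections
$(v_a)_{a\in A\cap F}$, invariant under scaling and of codimension
at least $k$. For generic $v$, the set $\{x\,|\,(x^av_a)\in Z\}$ is
$T_F$-invariant and has codimension at least $k$ in $\CC^n$. If
$k>m$, it is empty.
\end{lemma}
\textsc{Proof.} The set of all such pairs $(v,x)$ is isomorphic to
$Z\times\CC^n$; consider its generic fiber over $v$. The torus
$T_F$ multiplies all $x^a$, $a\in A\cap F$, by the same factor, and
its orbits have codimension $m$. $\Box$

\begin{lemma} \label{lvand} Let $f_1,\ldots,f_k$, $k\leqslant m$, be homogeneous
polynomials in $(\eps,\rho)\in\C^m\times\C^m$. Suppose that
$f_l=\sum_i\eps_i\rho_i^{d_l}$ modulo terms of degree at least 2 in
$\eps$, where $d_1,\ldots,d_k\geqslant 0$ are distinct. Then the
set $f_1=\ldots=f_k=0$ has codimension $k$.
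\end{lemma}
\textsc{Proof.} A homogeneous ideal has the same dimension as its
initial ideal, so we may drop the higher terms. An additional
homogeneous equation lowers the dimension of a cone by at most 1,
so we may take $k=m$. If the matrix $(\rho_i^{d_l})$ has rank
$r<m$, then $r$ of the numbers $\rho_i$ determine the others up to
finitely many choices, because a non-trivial combination of the
powers $\rho^{d_l}$ has finitely many roots. Hence, for every $r$,
the solutions with rank $r$ form a set of dimension at most
$r+(m-r)=m$. $\Box$

\begin{lemma} \label{lcodim} Let $v$ be generic and $J\subset\{1,\ldots,n\}$.
The set $N_J=\{P_j^F=0,\ j\in J\}\subset\CC^n$ has the following
properties.
\newline 1) Its codimension is at least $\min(|J|,m)$.
\newline 2) It is empty if $|J|>m$, $1\in J$ and $p\notin M_F$.
\newline 3) It is empty if $|J|>m$, and $p$ and $a_0$ are linearly
independent modulo $M_F$.
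\end{lemma}
\textsc{Proof.} By Lemma \ref{lone}, we have to estimate the
codimension of the cone $\{v\,|\,P_j^F(1;v)=0,\ j\in J\}$. It is not
less than the codimension of its intersection with a vector
subspace, measured in this subspace. Choose affinely independent
points $a_0,\ldots,a_m\in A\cap F$, and put $v_a=0$ for all other $a$.

1) We may assume that $m>0$. Put $V=\sum v_a$ and $Kz=\sum\la
a-a_0,z\ra v_a$. The vector $V$ and the operator $K$, which
vanishes on the annihilator of $M_F$, can be prescribed
arbitrarily, and they determine $v$ linearly. The logarithm $z(t)$
of the solution through $x=1$ satisfies $z'=\sum v_ae^{\la
a,z\ra}$. Modulo terms of degree at least 2 in $V$, this equation
reads $z'=V+Kz$, and thus
$$P_j^F(1;v)\equiv\la p,K^{j-1}V\ra.$$
Choose $w_1,\ldots,w_m\in\C^n$ with $\la p,w_i\ra=1$ whose
restrictions to $M_F$ are linearly independent. On the subspace
given by $V=\sum\eps_iw_i$ and $Kw_i=\rho_iw_i$, the right hand
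side equals $\sum\eps_i\rho_i^{j-1}$, and Lemma \ref{lvand} applies.

2) There is a vector $w_0$ that annihilates $M_F$ and has $\la
p,w_0\ra=1$. Enlarge the subspace of Part 1 by adding $\eps_0w_0$
to $V$. The linear part of $P_1^F$ acquires the summand $\eps_0$,
and the other linear parts do not change. So $m+1$ of them,
including the first, define a set of codimension $m+1$.

3) The vectors $a_0,\ldots,a_m,p$ are linearly independent. Hence
we can take $v_{a_i}$ linear in $(\eps_i,\rho_i)$, $i=0,\ldots,m$,
with $\la p,v_{a_i}\ra=\eps_i$, $\la a_i,v_{a_i}\ra=\rho_i$, and
$\la a_k,v_{a_i}\ra=0$ for $k\ne i$. Along the solution through
$x=1$,
$$x^{a_i}=\frac{1}{1-\rho_it},\qquad
\frac{y'}{y}=\sum_{i=0}^m\frac{\eps_i}{1-\rho_it}.$$ So the part
of $P_j^F(1;v)$ linear in $\eps$ is
$(j-1)!\sum_{i=0}^m\eps_i\rho_i^{j-1}$. Apply Lemma \ref{lvand}
with $m+1$ in place of $m$. $\Box$

\textbf{Proof of Theorem \ref{thlie}.} Suppose that the mapping
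$(P_j^F)_{j\notin J}$ is dominant on the set $\{P_j^F=0,\ j\in J\}$.
Then $0\notin J$, since $P_0$ is a monomial, and $\dim N_J\geqslant
n+1-|J|$. By Lemma \ref{lcodim}.1, we have $|J|>m$, and $N_J$ is a
finite union of cosets of $T_F$. On such a coset, $P_j^F$ is a
constant multiple of $x^{p+ja_0}$. Dominance implies that the
vectors $p+ja_0$, $j\notin J$, are linearly independent modulo
$M_F$. In particular, $p\notin M_F$. If $1\in J$, this contradicts
Lemma \ref{lcodim}.2. If $1\notin J$, it contradicts Lemma
\ref{lcodim}.3. $\Box$

\section{Darboux points and the extraneous factor.} \label{secdarb}

In this section, $F$ is an exceptional face of dimension $m$, so
that $1\leqslant m\leqslant n-1$.

\textbf{Common zeros at infinity.}
\begin{theor} \label{thcontact} For generic $v$, every common zero of
$P_1^F,\ldots,P_{m+1}^F$ in $\CC^n$ projects to a Darboux point of $F$.
\end{theor}
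\textsc{Proof.} For $m=1$, the equation $P_1^F=0$ defines the
Darboux points. Let $m\geqslant 2$. Denote the image of $A\cap F$
in $\R^n/\R p$ by $\bar A$, and put $N=|\bar A|$. The affine span
of $\bar A$ has dimension $m-1$ and misses the origin. Thus the
restrictions of linear functions to $\bar A$ form an
$m$-dimensional space $\Lambda\subset\C^N$, which contains the
constants.

Consider the collections $v$ for which $x=1$ is a common zero. Fix
$w_0$ with $\la p,w_0\ra=1$. For $c\in\bar A$, write the sum of the
vectors $v_a$ over all $a\in A\cap F$ of class $c$ as
$\kappa_cw_0+\bar v_c$, where $\bar v_c\in p^\perp$. Let $z(t)\in
p^\perp$ solve the equation
$$z'=\sum_c\bar v_cu_c,\qquad u_c=e^{\la c,z\ra},\qquad z(0)=0,$$
and put $U_i=(u_c^{(i)}(0))_c\in\C^N$. These vectors do not depend
on $\kappa$. Since $y=1+O(t^{m+2})$ along the solution of the
truncated system through $x=1$, the logarithm of this solution is
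$z(t)+O(t^{m+2})$. Hence $\sum\kappa_cu_c=O(t^{m+1})$, that is,
$$\kappa\ \mbox{ annihilates }\ U_0,\ldots,U_m.$$

If $U_1$ is proportional to $U_0=(1,\ldots,1)$, then $\sum v_a$
annihilates $M_F$, and we are at a Darboux point. The case
$\kappa=0$, transferred to a point $x$, means that the polynomials
$\sum_{a\in c}\la p,v_a\ra x^a$, $c\in\bar A$, vanish at $x$. Up to
monomial factors, they are $N\geqslant 2$ independent generic
polynomials in the same single variable. So this case does not
occur for generic $v$.

By Lemma \ref{lone}, it suffices to show that the remaining
collections form a set of codimension at least $m+1$. Let $r$ be
the rank of $U_0,\ldots,U_m$. There are $r$ linear conditions on
$\kappa$, and $r<N$ because $\kappa\ne0$. Thus the following lemma
completes the proof. $\Box$

\begin{lemma} Let $r\leqslant m$ and $r<N$. The collections $\bar v$ for
which $U_0$ and $U_1$ are independent and $U_0,\ldots,U_m$ have
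rank $r$ form a set of codimension at least $m+1-r$.
\end{lemma}
\textsc{Proof.} Let $U_s$ be the first vector that lies in the span
$L$ of the preceding ones. Then $2\leqslant s\leqslant r$. The
vector $U_i$ depends only on $z'(0),\ldots,z^{(i)}(0)$, and
$$z^{(i+1)}(0)=\sum_c U_{i,c}\,\bar v_c.\eqno(**)$$
Therefore the open set of all $\bar v$ with independent
$U_0,\ldots,U_{s-1}$ is an affine bundle over an open set of jets
$(z'(0),\ldots,z^{(s)}(0))$. When $z^{(s)}(0)$ varies and the lower
derivatives are fixed, $U_s$ runs over a translate of $\Lambda$.
So the condition $U_s\in L$ is either impossible or has
codimension $m-\dim(L\cap\Lambda)\geqslant m-s$. This is enough
unless $r=s$ and our set has a component of codimension exactly
$m-s$. Suppose that this is the case.

Then the lower derivatives are generic on this component, and
$L\subset\Lambda$. In particular, the vector $U_2=(\la
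c,z''(0)\ra+\la c,z'(0)\ra^2)_c$ lies in $\Lambda$ for generic
$z'(0)$. So $\Lambda$ is closed under taking squares, and is a
subalgebra of $\C^N$ that separates the points of $\bar A$. Hence
$\Lambda=\C^N$, and $s<N=m$. Now the condition $U_s\in L$ defines
an irreducible set of codimension $m-s$, so $U_{s+1}\in L$
everywhere on this set.

Since $\Lambda=\C^N$, we can prescribe the $s$-jets of the
functions $u_c$. Take $u_c=(1+\theta_ct)^{s-1}+O(t^{s+1})$ with
distinct positive $\theta_c$. Then $U_i$ is a non-zero multiple of
$(\theta_c^i)_c$ for $i<s$, and $U_s=0$. By $(**)$, the series
$\log u_c$ has no term of degree $s+1$. Comparing it with
$(s-1)\log(1+\theta_ct)$, we see that $U_{s+1}$ is a non-zero
multiple of $(\theta_c^{s+1})_c$. A generalized Vandermonde matrix
with distinct positive nodes is non-degenerate, and $N\geqslant
s+1$. Thus $U_{s+1}\notin L$, a contradiction. $\Box$

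\textbf{The multiplicity of a Darboux point.} The torus $O_F$ is
the orbit of $X$ that corresponds to the faces
$[0,p],\,p+F,\ldots,p+nF$ of the polytopes $\conv B_j$. Choose a
complement to $M_F$ in $\Z^n$. Near $O_F$, the variety $X$ is the
product of $O_F$ and the affine toric variety of the cone $C_F$. The
monomial $q=x^{-a_0}$ is regular there, and the sections $P_j-y_j$
are represented by the functions
$$g_j=q^jP_j-y_jq^j.$$

\begin{theor} \label{thmult} For generic $v$ and $y_1,\ldots,y_n$, every
Darboux point $o\in O_F\subset X$ is an isolated common zero of
$g_1,\ldots,g_n$ of multiplicity $\mu_F$.
\end{theor}

The proof linearizes the system at $o$. The eigenvalues that appear
are, up to normalization, the Kovalevskaya exponents of classical
singularity analysis (see \cite{yosh}).

\textsc{Proof.} Let $\mathfrak m$ be the maximal ideal of the local
ring of $X$ at $o$. For a basis $u_1,\ldots,u_m$ of $M_F$, put
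$\eps_i=x^{u_i}/x^{u_i}(o)-1$. Let $\mathfrak a$ be the ideal
generated by all $\eps_i$ and all $x^b$, $b\in S_F$. It is an
$\mathfrak m$-primary monomial ideal in $\eps$ and $x$. Its
multiplicity is the normalized volume under its Newton diagram,
which is $\mu_F$. The space $W=\mathfrak a/\mathfrak{ma}$ has a
basis that consists of all $\eps_i$ and some of the $x^b$; below,
$b$ runs over the exponents of these monomials. The spectrum of the
fiber ring $\bigoplus_k\mathfrak a^k/\mathfrak{ma}^k$ is an
$n$-dimensional cone of the form $\C^m\times Y\subset W^*$, where
$\eps$ are the coordinates on $\C^m$.

We shall prove that $g_j\in\mathfrak a$, and that the classes
$[g_j]\in W$ have no common zero on this cone except the origin.
Then $(g_1,\ldots,g_n)$ is a reduction of $\mathfrak a$ and has the
same multiplicity (\cite[Chapters 8 and 11]{hs}), as required.

1) The derivation $\eta=q\xi$ is regular near $o$: we have $\eta
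x^u=\la u,V\ra x^u$, where $V=\sum_{a\in A}v_ax^{a-a_0}$. Since $o$
is a Darboux point, $\la u,V\ra\in\mathfrak a$ for $u\in M_F$. Thus
$\eta$ preserves $\mathfrak a$ and $\mathfrak m$, and acts on $W$ by
$$\eta x^b=\rho_bx^b,\quad \rho_b=\la b,V(o)\ra,\qquad
\eta\eps=K\eps+\sum_bk_bx^b.$$ The vector $V(o)$ and the matrix $K$
depend only on $o$ and the $v_a$ with $a\in F$. The vector
$k_b\in\C^m$ is a combination, with non-zero coefficients, of the
restrictions $v_a|_{M_F}$ over all $a\in A$ such that $a-a_0$ has
class $b$.

The pairs $\bigl((v_a)_{a\in A\cap F},o\bigr)$ form a vector bundle
over $O_F$, whose dimension equals that of the space of these
coefficients. On this bundle, $K$ and $V(o)\in M_F^\perp$ take all
values. Therefore, for generic $v$, the following holds at every
Darboux point. The eigenvalues $\rho_1,\ldots,\rho_m$ of $K$ and
the numbers $\rho_b$ are non-zero and pairwise distinct. After a
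linear change of $\eps$ that diagonalizes $K$, we have
$[x^p-x^p(o)]=\sum c_i\eps_i$ with all $c_i\ne 0$.

2) We have $q\in\mathfrak a$, $qP_1=\eta(x^p-x^p(o))\in\mathfrak a$, and
$$q^{j+1}P_{j+1}=(\eta+j\la a_0,V\ra)(q^jP_j),\qquad
(\eta+\la a_0,V\ra)\,q=0.$$ Also $[q^j]=0$ for $j\geqslant 2$. So all
$g_j$ lie in $\mathfrak a$, and $[g_{j+1}]=(\eta+j\lambda)[g_j]$ for
$j\geqslant 1$, where $\lambda=\la a_0,V(o)\ra$. Hence the classes
$[g_1],\ldots,[g_n]$ span the same space as $\eta^k[g_1]$,
$0\leqslant k<n$.

3) The classes $x^b$ and
$\tilde\eps_i=\eps_i+\sum_bk_{b,i}x^b/(\rho_i-\rho_b)$ form an
eigenbasis of $\eta$. In these coordinates, the cone is still
$\C^m\times Y$. We have
$$[g_1]=\sum_ic_i\rho_i\tilde\eps_i-\sum_b\Bigl(\rho_b\sum_i\frac{c_ik_{b,i}}{\rho_i-\rho_b}\Bigr)x^b-y_1[q].$$
The coefficients of $\tilde\eps_i$ are non-zero, and we can give
them any non-zero values by rescaling $\tilde\eps_i$, which
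preserves the cone. The coefficients of $x^b$ are non-zero linear
functions of pairwise disjoint groups of the parameters $y_1$ and
$v_a$, $a\notin F$. (If $b$ is the class of $-a_0$, the group
includes $y_1$.) So we can treat all coefficients of $[g_1]$ as
generic, the eigenvalues being fixed.

Denote the elements of the eigenbasis by $z_l$, and write
$[g_1]=\sum\theta_lz_l$. A common zero is a solution of
$$\sum_l\theta_lz_l\rho_l^k=0,\qquad k=0,\ldots,n-1.$$
By the Vandermonde determinant, a point $z\ne 0$ with at most $n$
non-zero coordinates is not a solution if all $\theta_l\ne0$. Any
other point imposes $n$ independent linear conditions on $\theta$.
The projectivization of our cone has dimension $n-1$, so it
contains no solutions for generic $\theta$. $\Box$

\section{Birationality.} \label{secbir}

It remains to show that the derivatives of $y$ determine the state
$x$. The role of this property in proving sharpness of support
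bounds was pointed out in \cite{mp1}.

\begin{theor} \label{thbir} For generic $v$, the polynomials
$P_0,\ldots,P_{n-1}$ are algebraically independent, and
$\C(P_0,\ldots,P_n)=\C(x_1,\ldots,x_n)$.
\end{theor}
\textsc{Proof.} Since $\dim\Delta=n$, we can choose $v$ so that
$x=1$ is an equilibrium with any given linear part $K$. The
differential of $P_j$ there is $\la p,K^j\,\cdot\,\ra$. For a
suitable $K$, these covectors are independent for $j<n$, which
proves the first statement.

The second statement defines a constructible set of collections
$v$. So we may assume that all $v_{a,i}$ are algebraically
independent over $\Q$. Choose a vertex $a$ of $\Delta$, taking
$a\notin\R p$ if $n\geqslant 2$. Choose a covector $\gamma$ that is
injective on $\Q^n$ and attains its maximum on $\Delta$ at $a$. Let
$\mathcal H$ be the field of Hahn series $\sum_{u\in\Q^n}c_ux^u$,
with terms ordered by decreasing $\gamma(u)$. It is algebraically
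closed, it contains $\C(x)$, and $\xi$ acts on it termwise. It
suffices to show that every embedding $\sigma:\C(x)\to\mathcal H$
over $\C(P_0,\ldots,P_n)$ is the standard one.

We have $\sigma\xi=\xi\sigma$, since this is true on the
transcendence basis $P_0,\ldots,P_{n-1}$. Write $\sigma
x^u=\zeta^ux^{Gu}e^{\la u,z\ra}$, where $\zeta\in\CC^n$, $G$ is a
rational matrix, and $\gamma$ is negative on all exponents of
$z\in\mathcal H^n$. As $\sigma x^p=x^p$, we get $Gp=p$, $\zeta^p=1$
and $\la p,z\ra=0$. Since $\sigma x$ solves $(*)$,
$$\sum_{b\in A}G^*v_b\,x^b+\xi z=\sum_{b\in A}v_b\zeta^bx^{Gb}e^{\la b,z\ra}.\eqno(*{*}*)$$

1) We prove that $G=1$ and $\zeta^a=1$. The leading term on the
left is $G^*v_a\,x^a$; it is non-zero because $\la
p,G^*v_a\ra=\la p,v_a\ra$. Let $F$ be the face on which
$\gamma\circ G$ is maximal. It is a proper face, and $G$ maps it to
a single point. The vector $\sum_{b\in A\cap F}\zeta^bv_b$ is
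non-zero, because $n$ generic polynomials supported on a proper
face have no common zeros in $\CC^n$. Comparing the leading terms
gives
$$G(F)=\{a\},\qquad \sum_{b\in A\cap F}\zeta^bv_b=G^*v_a.$$
We claim that $F=\{a\}$. For $n=1$, this is clear, since $G=1$. Let
$n\geqslant 2$, and suppose that $A\cap F$ contains a point other
than $a$. For fixed $\zeta$, the last equation imposes $n$
independent linear conditions on $v$. It is defined over $\Q$, and
depends on $\zeta$ through $\dim F+1$ parameters. Since $v$ is
generic over $\Q$, we get $\dim F=n-1$. As $G(F)=\{a\}\ne\{0\}$,
the face $F$ spans $\R^n$ linearly, and the image of $G$ is $\R a$.
This contradicts $Gp=p$.

So $G^*v_a=\zeta^av_a$. A rational matrix with the eigenvector
$v_a$ is scalar, and $Gp=p$. Thus $G=1$ and $\zeta^a=1$.

2) Now $(*{*}*)$ takes the form
$$\xi z-\sum_bv_b\zeta^bx^b\bigl(e^{\la b,z\ra}-1\bigr)=\sum_b(\zeta^b-1)v_bx^b.$$
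Suppose that $z\ne 0$ has the leading term $z_0x^u$, where $z_0\in
p^\perp$ and $u\ne 0$. The left hand side equals $L_u(z_0)x^{a+u}$
plus later terms, where
$$L_u(z_0)=\la u,v_a\ra z_0-\la a,z_0\ra v_a.$$
This vector is non-zero, because $v_a\notin p^\perp$ and $\la
u,v_a\ra\ne0$. Hence $b=a+u$ belongs to $A$, and $v_b\in
L_{b-a}(p^\perp)$. This is a proper subspace defined over
$\Q(v_a)$, which contradicts the choice of $v$. So $z=0$, and
$\zeta^b=1$ for all $b\in A$. Since $A$ and $p$ generate $\Z^n$, we
get $\zeta=1$. $\Box$

\textbf{Proof of Theorem \ref{thmain}.} Part 1 is Theorem
\ref{thbir}. For Part 2, consider the set $Z_P$ from the proof of
Theorem \ref{thweak}. One of its components is the closure of the
graph of $(P_0,\ldots,P_n)$. It has multiplicity 1 and projects
birationally onto $E=0$.

Any other component arises in case (c) of that proof, for a face
$F$ of $\conv(A\cup\{0\})$ that does not contain the origin. By
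Lemma \ref{lcodim}.2 with $J=\{1,\ldots,n\}$, we have $p\in M_F$,
so $F$ is exceptional. By Theorems \ref{thcontact} and
\ref{thmult}, these components are exactly the sets
$\{o\}\times\{y_0=x^p(o)\}$, where $o$ is a Darboux point of $F$,
and they have multiplicities $\mu_F$. In particular, $\dim Z_P=n$,
so the divisor of $R_P$ is the direct image of $[Z_P]$. This is
Part 2.

By Theorems \ref{thweak} and \ref{thlie}, the Newton polytope of
$R_P$ is $\Pi$. The extraneous factor is a polynomial in $y_0$ of
degree $\delta$ with a non-zero constant term, which gives Part 3.
$\Box$

\section{Other classes of differential equations.} \label{secother}

Theorem \ref{thmain} is the differential counterpart of the
description in \cite{ek} only for systems whose equations, written
in the form $(*)$, have a common support. Two natural problems
remain outside its scope.

\noindent\textbf{Different supports.} If each equation has its own
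support, then Corollary \ref{cordeg}.2, applied to the union of the
supports, gives only an upper bound. Weak nondegeneracy can fail
here. If a facet $F$ of $\Delta$ meets the support of one equation
only, then all $P_j^F$ with $j\geqslant 1$ are divisible by the
truncation of its right hand side. In particular, we do not settle
the case $d>D$, $n\geqslant 3$ left open in \cite{mp1}.

\noindent\textbf{Other outputs.} We have assumed that $y$ is a
monomial. For a polynomial output, or for several outputs, the
estimates of Section \ref{sectrunc} would have to be replaced, and
we do not know the exact answer for arbitrary supports.

\begin{thebibliography}{99}

\bibitem{bernst} D. N. Bernstein, \textit{The number of roots of a system of
equations}, Funct. Anal. Appl. 9 (1975), 183--185.

\bibitem{bin} G. Binyamini, \textit{Bezout-type theorems for differential
fields}, Compositio Math. 153 (2017); arXiv:1501.03121.

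\bibitem{djs} C. D'Andrea, G. Jeronimo, M. Sombra, \textit{The Canny--Emiris
conjecture for the sparse resultant}, Found. Comput. Math. 23
(2023); arXiv:2004.14622.

\bibitem{ds} C. D'Andrea, M. Sombra, \textit{A Poisson formula for the sparse
resultant}, Proc. London Math. Soc. 110 (2015); arXiv:1310.6617.

\bibitem{ek} A. Esterov, A. Khovanskii, \textit{Elimination theory and Newton
polytopes}, Funct. Anal. Other Math. 2 (2008), 45--71.

\bibitem{fult} W. Fulton, \textit{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{gkz} I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky,
\textit{Discriminants, resultants, and multidimensional
determinants}, Birkh\"auser, 1994.

\bibitem{hs} C. Huneke, I. Swanson, \textit{Integral closure of ideals, rings,
and modules}, Cambridge Univ. Press, 2006.

\bibitem{jl} G. Jeronimo, L. Lanciano, \textit{New bounds for the support of
input-output equations in differential-algebraic systems},
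arXiv:2609.03828.

\bibitem{lyg} W. Li, C.-M. Yuan, X.-S. Gao, \textit{Sparse differential resultant
for Laurent differential polynomials}, Found. Comput. Math. 15
(2015); arXiv:1111.1084.

\bibitem{mm} R. Mohr, Y. Mukhina, \textit{On the computation of Newton polytopes
of eliminants}, arXiv:2502.05015.

\bibitem{mp1} Y. Mukhina, G. Pogudin, \textit{Projecting dynamical systems via a
support bound}, arXiv:2501.13680.

\bibitem{mp2} Y. Mukhina, G. Pogudin, \textit{Support bound for differential
elimination in polynomial dynamical systems}, arXiv:2506.08824.

\bibitem{sturmf} B. Sturmfels, \textit{On the Newton polytope of the resultant},
J. Algebraic Combin. 3 (1994), 207--236.

\bibitem{sty} B. Sturmfels, J. Tevelev, J. Yu, \textit{The Newton polytope of the
implicit equation}, Moscow Math. J. 7 (2007), 327--346.

\bibitem{yosh} H. Yoshida, \textit{Necessary condition for the existence of
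algebraic first integrals, I}, Celestial Mech. 31 (1983), 363--379.

\end{thebibliography}
\end{document}
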